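\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{Geodesic loops and return times in $Z^x$ manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{convention}{Convention}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
Riemannian manifolds in which every geodesic issuing from a point $x$ comes back to $x$ are studied. On each compact rank one symmetric space of dimension at least three, smooth metrics with this property and unbounded first return times are constructed, as well as others with bounded first return times and no common return time. Two questions in Besse's book are thus answered in the negative. The Bott--Samelson theorem is extended to the case of bounded first return times, and applications to the refocusing of light in GRW spacetimes are given.
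\end{abstract}

\section{Introduction}

The study of refocusing in spacetimes has lately renewed the interest in some old problems on geodesic loops. A complete Riemannian manifold is a {\it $Z^x$ manifold} if each geodesic issuing from the point $x$ returns to $x$, and a {\it $Y^x_l$ manifold} if all these geodesics, with unit speed, are at $x$ at the same time $l>0$. In 1978, Besse asked whether every $Z^x$ manifold is a $Y^x_l$ manifold for some $l$, and whether its first return times must at least be bounded \cite[Questions 7.70, 7.71]{Be}; see also \cite{CKS}, \cite{Ba26a}. The aim of this article is to show that both answers are negative, in every dimension $n\geq 3$.

The $Y^x_l$ manifolds are topologically very restricted: in dimension $n\ge 2$ they are compact, their fundamental group is finite, and their universal covering has the cohomology ring of a compact rank one symmetric space (CROSS) \cite{Bo}, \cite{Sa}, \cite{BB}, \cite{FLS}. Much less is known about $Z^x$ manifolds. The closest results are due to Bauermeister \cite{Ba26a}, who proved that an {\it analytic} $Z^x$ manifold is a $Y^x_l$ manifold, and that a smooth one with bounded first return times is compact and has finite fundamental group. We will see that the first result fails for smooth metrics, and that the second one can be improved to the full cohomological conclusion.

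Our starting point is the way in which Flores and S\'anchez \cite{FS} treat the geodesics of a Generalized Robertson-Walker (GRW) spacetime. The projection on the fiber follows a fixed pregeodesic, and the length it covers is an integral over the base, which is continued through the points where the base component bounces \cite[Convention 1]{FS}. Whether a geodesic hits a given point is then decided by the value of this integral. We apply this to a small ball of a CROSS, regarded as a warped (or slightly more general) metric over its radius. If the radial length element is multiplied by $1+\lambda u$, where $u$ is a function of the radius, the integrals are affine in $\lambda$. So the ball acts on geodesics as a lens, and its effect is undone {\it exactly} by a second lens with parameter $-\lambda$. The same cancellation, between two hemispheres, underlies Zoll's surfaces \cite{Zo}, \cite[Chapter 4]{Be}. The new step is to place the lenses along closed geodesics which cross $x$ many times. A beam which leaves $x$ is put out of focus by one lens, and it may go past $x$ as many times as we wish before the opposite lens is met.

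Lenses are studied in Section \ref{s2}. In Section \ref{s3}, three return Conditions (A), (B), (C) are compared and the main results are stated; their proofs occupy Section \ref{s4}. For any CROSS of dimension $n\geq 3$, with closed geodesics of length $\ell$, and arbitrarily $C^\infty$-close to its metric:
\begin{enumerate}
\item there are $Z^x$ metrics with unbounded first return times (Theorem \ref{t1}),
\item there are $Z^x$ metrics such that each geodesic from $x$ returns at one of the times $\ell, 2\ell, 3\ell$, but no time is common to all of them (Theorem \ref{t2}), and
\item in both cases, the metric can be chosen so that it is not $Y^y_l$ for any point $y$ and any $l$.
\end{enumerate}
The long closed geodesics are obtained by twisting the radial geodesics in a spherical shell. This device is classical, see \cite[Appendix C]{Be}, \cite{BB}, \cite{GS}. For the third item we use a transversality argument, in the spirit of the one used for Lorentzian metrics in \cite{Ba26b}.

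In Section \ref{s5} we show that, when the first return times are bounded, the number of geodesics from $x$ to a non-conjugate point grows at most linearly with the length. Morse theory then gives the Bott--Samelson conclusion (Theorem \ref{t3}). Section \ref{s6} contains two applications: to the approximate return property of Chernov, Kinlaw and Sadykov \cite{CKS} (Subsection \ref{s6.1}), and to light rays in GRW spacetimes (Subsection \ref{s6.2}).

\section{Preliminaries} \label{s2}

Manifolds will be connected, Riemannian metrics will be $C^\infty$ and complete, and their geodesics will have unit speed. Let $(M,g_0)$ be a CROSS of dimension $n$. Its curvature is normalized to be $1$ for spheres and real projective spaces, and to range between $1$ and $4$ in the other cases. We recall some facts from \cite[Chapter 3]{Be}. All geodesics are simple closed curves of the same length $\ell$, equal to $2\pi$ for the sphere and to $\pi$ otherwise, and the injectivity radius is $\ell/2$. We write $UM$ for the unit tangent bundle of $g_0$, $S_z$ for its fiber at $z$, and $\gamma_w$ for the $g_0$-geodesic with initial velocity $w\in UM$.

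In polar coordinates $(r,v)\in(0,\ell/2)\times S_z$ around a point $z$,
\begin{equation}\label{e1}
g_0=dr^2+g_r,\qquad g_r=\sin^2 r\,(g_H+\cos^2 r\; g_V).
\end{equation}
Here $g_H+g_V$ is the round metric of $S_z$, split into its horizontal and vertical parts for the Hopf fibration. In constant curvature $g_V=0$, and (\ref{e1}) is a warped product. For $\eta\in T^*S_z$, let $P_1(\eta)$ and $P_2(\eta)$ be the squared round norms of $\eta$ and of its vertical part. The metric dual to $g_r$ is
\[
Q_r=\frac{P_1}{\sin^2 r}+\frac{P_2}{\cos^2 r}.
\]
The Hopf fibration is a Riemannian submersion with totally geodesic fibers, so $P_2$ is constant along the geodesics of the round sphere. Thus, the Hamiltonian vector fields $X_1,X_2$ of $P_1/2,P_2/2$ commute, preserve $P_1$ and $P_2$, and are complete. As $P_2\leq P_1$, we have $\partial Q_r(\eta)/\partial r<0$ whenever $\eta\neq 0$ and $r<\pi/4$.

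Fix a smooth function $u:\R\to[0,1]$, not identically zero, with compact support in $(0,1)$.

\begin{definition}
Let $0<\rho<1/8$ and $|\lambda|<1$. The lens with center $z$, radius $\rho$ and strength $\lambda$ is the open ball $B=B(z,\rho)$ with the metric
\[
(1+\lambda u(r/\rho))^2\,dr^2+g_r .
\]
\end{definition}

This metric equals $g_0$ near $z$ and near $\partial B$. If $\eta(t)\in T^*S_z$ is the angular part of the momentum of a geodesic of the lens, Hamilton's equations give
\begin{equation}\label{e2}
(1+\lambda u(r/\rho))^2\,\dot r^2=1-Q_r(\eta),\qquad
\dot\eta=\frac{X_1}{\sin^2 r}+\frac{X_2}{\cos^2 r}.
\end{equation}
In particular, $P_1$ and $P_2$ are constant. A geodesic which enters $B$ with $\eta\neq0$ descends to the unique radius $r_*$ such that $Q_{r_*}(\eta)=1$, bounces there, and leaves $B$. For any continuous function $k$ of the radius, the integral over the whole passage is
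\begin{equation}\label{e3}
\int k(r(t))\,dt=2\int_{r_*}^{\rho}k(r)\,\frac{1+\lambda u(r/\rho)}{\sqrt{1-Q_r(\eta)}}\,dr .
\end{equation}
If $\eta=0$ the geodesic is a diameter, and we put $r_*=0$. In all cases the passage lasts at most twice as long as for $\lambda=0$, hence less than $1/2$.

The ball $B$ is $g_0$-convex, and $g_0$-geodesic arcs of length at most $\ell/2$ are minimizing. So each $\gamma_w$ crosses $B$ at most once per period, and the following makes sense.

\begin{convention}\label{cv}{\rm
The effect of the lens will be described by a map $\sigma_\lambda:UM\to UM$. If $\gamma_w$ misses $B$, then $\sigma_\lambda w=w$. Otherwise, follow $\gamma_w$ until it enters $B$, and continue it as a geodesic of the lens. Then $\gamma_{\sigma_\lambda w}$ is the $g_0$-geodesic which agrees with this continuation, as a parameterized curve, when it leaves $B$.}
\end{convention}

\begin{lemma}\label{l1}
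(i) $\sigma_\lambda w$ is smooth in $(\lambda,w)$, and $\sigma_0$ is the identity.

(ii) $\sigma_\lambda\circ\sigma_\mu=\sigma_{\lambda+\mu}$ whenever $|\lambda|,|\mu|,|\lambda+\mu|<1$.

(iii) If $\gamma_w$ passes through $z$, then $\gamma_{\sigma_\lambda w}(t)=\gamma_w(t-\lambda d)$, where $d=2\int_0^\rho u(r/\rho)\,dr\in(0,1/4)$.
\end{lemma}

{\it Proof.} Locally, $\sigma_\lambda$ is a composition of geodesic flows of $g_0$ and of the lens metric (extended by $g_0$) over fixed times. This gives (i), and (iii) follows by computing the length of a diameter.

For (ii), label each $g_0$-geodesic which meets $B$ by the time $t\in\R/\ell\Z$ and the covector $\eta\in T^*S_z$ with which it leaves $B$. These data determine it. Put $k_0=1$, $k_1=1/\sin^2 r$, $k_2=1/\cos^2 r$ and
\[
\alpha_i(\eta)=2\int_{r_*}^{\rho}\frac{k_i(r)\,u(r/\rho)}{\sqrt{1-Q_r(\eta)}}\,dr,\qquad i=0,1,2 .
\]
Assume $\eta\neq 0$. As $X_1,X_2$ commute, (\ref{e2}) shows that the exit covector is obtained from the entry covector by following each $X_i$ during the time $\int k_i(r(t))\,dt$. Comparing (\ref{e3}) for the strengths $\lambda$ and $0$, with the same entry data, we get
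\begin{equation}\label{e4}
\sigma_\lambda(t,\eta)=\Big(t+\lambda\alpha_0(\eta),\ \exp\big(\lambda\alpha_1(\eta)X_1+\lambda\alpha_2(\eta)X_2\big)\,\eta\Big).
\end{equation}
By (iii), this also holds for $\eta=0$, where $X_1$ and $X_2$ vanish. The $\alpha_i$ depend on $\eta$ only through $P_1,P_2$, which are preserved by (\ref{e4}). So (\ref{e4}) is additive in $\lambda$. $\Box$

\section{Conditions for the return of geodesics} \label{s3}

Let $(M,g)$ be any Riemannian manifold and $x\in M$. We write $c_v$ for the $g$-geodesic with initial velocity $v$.

\begin{definition}
The first return time of a unit vector $v\in T_xM$ is
\[
T_x(v)=\inf\{t>0: c_v(t)=x\}\in(0,\infty].
\]
\end{definition}

{\bf Condition (A) at $x$.} There is $l>0$ such that $c_v(l)=x$ for all unit $v\in T_xM$; that is, $(M,g)$ is a $Y^x_l$ manifold.

\vspace{2mm}
{\bf Condition (B) at $x$.} The function $T_x$ is bounded.

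\vspace{2mm}
{\bf Condition (C) at $x$.} The function $T_x$ is finite; that is, $(M,g)$ is a $Z^x$ manifold.

\vspace{2mm}
Clearly (A) $\Rightarrow$ (B) $\Rightarrow$ (C). Besse's questions ask whether (C) $\Rightarrow$ (A) and whether (C) $\Rightarrow$ (B). The next example is the combinatorial model for the failure of the converses.

\vspace{2mm}
{\it Example.} Let $q\geq3$ be odd. Define two $q$-periodic sequences $(s_j)_{j\in\Z}$ by their values for $j=0,\dots,q-1$:
\begin{eqnarray}
&&1,0,0,\dots,0,0, \label{w1}\\
&&0,1,0,1,\dots,0,1,0. \label{w2}
\end{eqnarray}
Both have least period $q$; for (\ref{w2}), note that two consecutive zeros occur just once per period. In (\ref{w1}), the value $s_0$ takes $q$ steps to reappear. In (\ref{w2}), each value reappears within three steps, both forwards and backwards. Nevertheless, all the values reappear simultaneously only after a multiple of $q$ steps.

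\begin{theorem}\label{t1}
Let $(M,g_0)$ be a CROSS of dimension $n\geq3$, and $x\in M$. Every $C^\infty$ neighborhood of $g_0$ contains a metric $g$ such that:

(i) Condition (C) holds at $x$, but $T_x$ is unbounded.

(ii) Condition (A) holds at no point of $M$.
\end{theorem}

Even a bound on the first return times does not give a common return time:

\begin{theorem}\label{t2}
Let $(M,g_0)$ be a CROSS of dimension $n\geq3$, and $x\in M$. Every $C^\infty$ neighborhood of $g_0$ contains a metric $g$ such that:

(i) Each geodesic issuing from $x$ is at $x$ at one of the times $\ell,2\ell,3\ell$. In particular, Condition (B) holds at $x$.

(ii) Condition (A) holds at no point of $M$.
\end{theorem}

{\it Remark.} In particular, these metrics can be taken with positive sectional curvature. By \cite{Ba26a}, they cannot be analytic.

\section{Proof of Theorems} \label{s4}

In this section $r$ is the $g_0$-distance to $x$, $S=S_x$, and $(r,v)$ are polar coordinates around $x$. For $D\subset S$, the sector $(0,\ell/2)\times D$ will be written $\{v\in D\}$. An isometry of $g_0$ and its differential will be denoted by the same letter.

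\vspace{2mm}
{\it The twist.} Fix $\nu\in S$. According to the type of $M$, the group of isometries which fix $x$ and $\nu$ contains $SO(n-1)$, $U(n/2-1)$, $Sp(n/4-1)$ or $Spin(7)$. As $n\geq3$, it contains a circle $\{e^{\theta Z}:\theta\in\R/2\pi\Z\}$ which acts effectively on $S$. This action preserves the height $\langle v,\nu\rangle$, and the points with trivial stabilizer are dense. Choose such points $v_k$, $k\geq1$, with strictly increasing heights in $(1/2,1)$. Choose also smooth functions $\varphi_k$ on $S$ which depend only on the height, have pairwise disjoint supports in $\{\langle v,\nu\rangle>1/2\}$, and are equal to $1$ on an invariant open neighborhood $W_k$ of $v_k$. For odd integers $3\leq q_1<q_2<\cdots$, put
\[
\varphi=\sum_k\frac{2\pi}{q_k}\varphi_k,\quad Y(v)=\varphi(v)Zv,\quad \psi(v)=e^{\varphi(v)Z}v,\quad R_k=e^{2\pi Z/q_k}.
\]
If the $q_k$ are large enough, $\varphi$ is smooth and as $C^\infty$-small as desired. Note that $\psi=R_k$ on $W_k$.

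Let $\chi(r)$ be smooth, with $\chi'$ compactly supported in $(1/4,1/2)$, $\chi=0$ for $r\leq1/4$ and $\chi=1$ for $r\geq1/2$. Let
\[
O=\{(r,v):1/4<r<1/2,\ |\langle v,\nu\rangle|<1/2\},
\]
and let $\mathcal H$ be the Fr\'echet space of smooth functions on $M$ with support in $\overline O$. For $h\in\mathcal H$, replace $g_0$ on the shell $1/4\leq r\leq1/2$ by
\begin{equation}\label{e5}
\hat g_h=dr^2+e^{2h}\,g_r\big(dv-\chi'(r)Y\,dr,\ dv-\chi'(r)Y\,dr\big).
\end{equation}
This gives a smooth metric $\hat g_h$ on $M$. (The function $h$ is needed only for part (ii) of the theorems.) The map $\Psi(r,v)=(r,e^{\chi(r)\varphi(v)Z}v)$, which is the identity for $r\le 1/4$, satisfies
\begin{equation}\label{e6}
\Psi^*\hat g_h=dr^2+e^{2h\circ\Psi}\,\Psi(r,\cdot)^*g_r .
\end{equation}
Two consequences will be used. First,
\begin{equation}\label{e7}
\Psi^*\hat g_h=g_0\quad\mbox{on}\quad\{r<1/4\}\cup\{v\in W_k\}.
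\end{equation}
Second, the curves $r\mapsto\Psi(r,v)$ are $\hat g_h$-geodesics. If $\langle v,\nu\rangle\geq0$, such a curve agrees with $\gamma_{\psi(v)}$ from the time $1/2$ on, and it comes back to $x$ along the direction $-\psi(v)$, where $Y=0$. So it is at $x$ at the time $\ell$, with velocity $\psi(v)$.

\vspace{2mm}
{\it The lenses.} For each $k$ we make four choices, in the following order. None of them depends on $h$.

(a) Take an open disc $D_k\subset W_k$ around $v_k$ such that the discs $R_k^jD_k$, $j\in\Z/q_k\Z$, are pairwise disjoint.

(b) The open sets
\begin{eqnarray*}
U_k^-&=&\{r<1/4\}\cup\{v\in D_k\},\\
U_k^+&=&\{r>1/2,\ v\in D_k\}\cup\{r>5/4\}\cup\{v\in-D_k\}\cup\{r<1/4\}
\end{eqnarray*}
contain the arcs $\gamma_{v_k}([0,5/4])$ and $\gamma_{v_k}([3/4,\ell])$, respectively. Take $0<\delta_k<1/(8k)$ so that they also contain the $\delta_k$-neighborhoods of these arcs. Put
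\[
\mathcal U_k=\{w\in UM:\ {\rm dist}_{g_0}(\gamma_w(t),\gamma_{v_k}(t))<\delta_k\ \mbox{for all } t\}.
\]
By periodicity, this is an open neighborhood of $v_k$ in $UM$.

(c) Take a closed disc $V_k\subset D_k\cap\mathcal U_k$ around $v_k$. Take $\rho_k<1/8$ so that the closure of the ball $B_k=B(\gamma_{v_k}(1),\rho_k)$ lies in the sector over the interior of $V_k$. Let $\sigma^k_\lambda$ and $d_k$ be the maps and the constant of Lemma \ref{l1} for this ball.

(d) Take $\epsilon_k\in(0,1)$ so small that $\sigma^k_{\pm\epsilon_k}(V_k)\subset\mathcal U_k$.

Now let $(s^k_j)_{j\in\Z}$ be, for each $k$, a sequence of zeros and ones with least period $q_k$. The balls $R_k^jB_k$, for $k\geq 1$ and $j\in\Z/q_k\Z$, are pairwise disjoint, and they lie in $\{7/8<r<9/8\}$, where $\hat g_h=g_0$. Define $g_h$ from $\hat g_h$ by turning each $R_k^jB_k$ into a lens of strength
\begin{equation}\label{e8}
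\lambda^k_j=\epsilon_k\,(s^k_j-s^k_{j-1}).
\end{equation}
For each $k$ there are finitely many lenses. So, decreasing the $\epsilon_k$ if necessary, the sum of all these modifications converges in $C^\infty$ and is as small as desired. Thus $g_h$ is smooth, and $g_h-\hat g_h$ vanishes to infinite order outside the open balls. Moreover, given a neighborhood of $g_0$, the $q_k$ and $\epsilon_k$ can be chosen so that $g_h$ belongs to it for all small $h$. Below, $c_w$ denotes a geodesic of $g_h$.

\begin{lemma}\label{l2}
Fix $k$ and drop it from the notation. Let $j\in\Z$, and assume that both $w$ and $w'=\sigma_{\lambda_{j+1}}w$ belong to $\mathcal U$. Then there are times $t_-\leq t_+$ in $(3/4,5/4)$ such that $c=c_{R^jw}$ satisfies
\[
c=\Psi\circ R^j\gamma_w\ \mbox{ on }[0,t_-],\qquad c=R^{j+1}\gamma_{w'}\ \mbox{ on }[t_+,\ell],
\]
and $c(t)\in R^{j+1}B$ for $t_-<t<t_+$. In particular, $c'(\ell)=R^{j+1}w'$.
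\end{lemma}

{\it Proof.} As $\delta,\rho<1/8$, a $g_0$-geodesic with initial velocity in $\mathcal U$ can be in $\overline B$ only at times in $(3/4,5/4)+\ell\Z$. Let $t_-\in(3/4,5/4)$ be the time at which $\gamma_w$ enters $B$. If $\gamma_w$ misses $B$, put $t_-=t_+=1$; in this case $w'=w$.

On $[0,t_-]$ the curve $R^j\gamma_w$ lies in $R^jU^-$. By (\ref{e7}), $\Psi\circ R^j\gamma_w$ is a $\hat g_h$-geodesic there, with initial velocity $R^jw$. Where $r\geq1/2$, it equals $R^{j+1}\gamma_w$ and lies in the sector over $R^{j+1}D$. The only lens in this sector is $R^{j+1}B$, which is not entered before $t_-$. So this curve is $c$ on $[0,t_-]$.

The isometry $R^{j+1}$ takes a lens on $B$ to the lens of the same strength on $R^{j+1}B$. By Convention \ref{cv}, $c$ leaves this lens as $R^{j+1}\gamma_{w'}$, at a time $t_+<t_-+1/2$. Since $w'\in\mathcal U$, we get $t_+\in(3/4,5/4)$. On $[t_+,\ell]$ the curve $R^{j+1}\gamma_{w'}$ lies in $R^{j+1}U^+$ and does not enter $R^{j+1}B$ again. But $g_h=g_0$ on $R^{j+1}(U^+\setminus B)$, so this curve is $c$ on $[t_+,\ell]$. $\Box$

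\vspace{2mm}
Reversing its parameter if necessary, any geodesic issuing from $x$ has initial velocity in $S^+=\{v\in S:\langle v,\nu\rangle\geq0\}$. Therefore the next result, which includes negative times, describes all of them.

\begin{proposition}\label{p1}
Let $v\in S^+$.

(i) If $v$ belongs to none of the discs $R_k^iV_k$, then $c_v(m\ell)=x$ for all $m\in\Z$. If $\langle v,\nu\rangle<1/2$, then $c_v=\gamma_v$.

(ii) Let $v=R_k^iw$ with $w\in V_k$, and put
\begin{equation}\label{e9}
w_m=\sigma^k_{\epsilon_k(s^k_{i+m}-s^k_i)}\,w,\qquad m\in\Z .
\end{equation}
Then $w_m\in\mathcal U_k$, and $c_v(t)=R_k^{i+m}\gamma_{w_m}(t)$ for $|t-m\ell|<1/8$. Outside these intervals, $c_v(t)\neq x$. In particular, $c_v(m\ell)=x$ whenever $s^k_{i+m}=s^k_i$.
\end{proposition}

{\it Proof.} (i) The union of the discs is $\psi$-invariant. The $\hat g_h$-geodesic with initial velocity $v$ is a succession of loops of length $\ell$ at $x$, which cross $\{7/8<r<9/8\}$ along the directions $\pm\psi^m(v)$. Hence it misses all the lenses, and it is a $g_h$-geodesic. For $\langle v,\nu\rangle<1/2$ we have $\varphi(v)=0$, and this geodesic is $\gamma_v$.

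(ii) The strength in (\ref{e9}) is $0$ or $\pm\epsilon_k$, so $w_m\in\mathcal U_k$ by (c) and (d). From (\ref{e8}) and Lemma \ref{l1}(ii),
\[
\sigma^k_{\lambda^k_{i+m+1}}w_m=w_{m+1}\quad\mbox{for all } m\in\Z .
\]
By Lemma \ref{l2}, the geodesic flow of $g_h$ at time $\ell$ takes $R_k^{i+m}w_m$ to $R_k^{i+m+1}w_{m+1}$. As $w_0=w$, we obtain $c_v'(m\ell)=R_k^{i+m}w_m$ for all $m\in\Z$. For $|t-m\ell|<1/8$ the curve $R_k^{i+m}\gamma_{w_m}$ lies in $\{r<1/4\}$, where $g_h=g_0$, so it agrees with $c_v$. Finally, $\Psi$ and $R_k$ preserve $r$, and a $g_0$-geodesic with initial velocity in $\mathcal U_k$ can be at $x$ only at times within $\delta_k$ of $\ell\Z$. Thus Lemma \ref{l2} excludes any other passage through $x$. $\Box$

\vspace{2mm}
Next we rule out Condition (A). Let $M'=M\setminus\{x,\bar x\}$ if $M$ is a sphere, $\bar x$ being the antipode of $x$, and let $M'=M\setminus\{x\}$ otherwise.

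\begin{lemma}\label{l3}
For every $h\in\mathcal H$, Condition (A) fails for $g_h$ at the points of $M\setminus M'$.
\end{lemma}

{\it Proof.} Assume that it holds at one of these points, with time $l$. The geodesics $c_v=\gamma_v$ with $v\perp\nu$ cross this point once per period, so $l=N\ell$ for an integer $N\geq1$. Consider now $c_{v_k}$. By Lemma \ref{l1}(iii), the vectors (\ref{e9}) for $i=0$, $w=v_k$ satisfy
\[
\gamma_{w_m}(t)=\gamma_{v_k}\big(t-\epsilon_kd_k(s^k_m-s^k_0)\big).
\]
So $c_{v_k}$ is at $x$ exactly at the times
\begin{equation}\label{e10}
t_m=m\ell+\epsilon_kd_k(s^k_m-s^k_0),\qquad m\in\Z .
\end{equation}
For the sphere, Lemma \ref{l2} also shows that it is at $\bar x$ exactly at the times $t_m-\ell/2$. In either case, Condition (A) implies that each $t_m+N\ell$ is again one of the times (\ref{e10}). As $0<\epsilon_kd_k<1/4$, this forces $s^k_{m+N}=s^k_m$ for all $m$. Hence $q_k$ divides $N$ for every $k$, which is absurd. $\Box$

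\begin{lemma}\label{l4}
For $h$ in a dense subset of $\mathcal H$, Condition (A) fails for $g_h$ at all the points of $M'$.
\end{lemma}

{\it Proof.} Let $\mathcal Z\subset\mathcal H\times M'\times(0,\infty)$ be the closed set of triples $(h,y,l)$ such that $g_h$ is $Y^y_l$. For a compact $K\subset M'\times(0,\infty)$, the projection $\mathcal Z_K$ of $\mathcal Z\cap(\mathcal H\times K)$ on $\mathcal H$ is closed. By Baire's theorem, it is enough to prove that $\mathcal Z_K$ has empty interior.

Fix $(h_0,y_0,l_0)\in\mathcal Z$. We first construct loops $c_1,\dots,c_{n+2}$ at $y_0$, which are $g_{h_0}$-geodesics of length $l_0$, and functions $h_1,\dots,h_{n+2}\in\mathcal H$. As $y_0\in M'$, the vectors $v\in S$ such that $\gamma_v$ contains $y_0$ lie in a proper linear subspace. So, once $c_1,\dots,c_{i-1}$ are given, there is a point $o=(r,v)\in O$ which is on none of them and such that $\gamma_v$ misses $y_0$. Let $c_i:[0,l_0]\to M$ prolong a minimizing geodesic from $y_0$ to $o$; the latter is shorter than $l_0$ because $c_i(l_0)=y_0$. By Proposition \ref{p1}(i), the geodesic tangent to $\partial_r$ at $o$ is $\gamma_v$. Thus $c_i$ is not radial at $o$. Take $h_i\geq0$ with $h_i(o)>0$ and with support in $O$ disjoint from $c_1,\dots,c_{i-1}$.

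Extend $c_i'(0)$ to a vector field near $y_0$, and let $c_i^{h,y}$ be the $g_h$-geodesic which starts at $y$ in the direction of this field. In a chart around $y_0$ define, for $(h,y,l)$ close to $(h_0,y_0,l_0)$,
\[
F_i(h,y,l)=\omega_i\big(c_i^{h,y}(l)-y\big),\qquad\omega_i=g_{h_0}(c_i'(l_0),\cdot).
\]
Each $F_i$ vanishes on $\mathcal Z$. The $g_h$-length of $c_i^{h,y_0}|_{[0,l_0]}$ does not depend on $h$, and $g_h=dr^2+e^{2h}g_r$ on $O$. So the first variation formula gives
\[
\frac{d}{ds}\Big|_{s=0}F_i(h_0+sh_j,y_0,l_0)=-\int_0^{l_0}h_j(c_i(t))\,\big(1-dr(c_i'(t))^2\big)\,dt .
\]
This matrix is triangular with non-zero diagonal. Consequently, for any finite dimensional subspace $E\subset\mathcal H$ which contains the $h_j$, the part of $\mathcal Z$ in $(h_0+E)\times M'\times\R$ is contained, near $(h_0,y_0,l_0)$, in a submanifold of codimension $n+2$. This submanifold has dimension $\dim E-1$, so its projection on $h_0+E$ has measure zero.

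Now let $h_0\in\mathcal Z_K$. The invertibility of the above matrix of derivatives persists on a neighborhood of $(h_0,y_0,l_0)$. Cover the compact set $\mathcal Z\cap(\{h_0\}\times K)$ by finitely many such neighborhoods, and let $E$ be spanned by all the corresponding functions. For $h$ close to $h_0$, these neighborhoods also cover $\mathcal Z\cap(\{h\}\times K)$. Hence $\mathcal Z_K\cap(h_0+E)$ has measure zero near $h_0$, and $h_0$ is not an interior point of $\mathcal Z_K$. $\Box$

\vspace{2mm}
By Lemmas \ref{l3} and \ref{l4}, whatever the sequences $s^k$ are, there is $h$ such that $g=g_h$ lies in the prescribed neighborhood of $g_0$ and satisfies assertion (ii) of both theorems. It only remains to choose the sequences.

\vspace{3mm}
\noindent{\it Proof of Theorem \ref{t1}.} Let $s^k$ be the sequence (\ref{w1}) with $q=q_k$. By Proposition \ref{p1}, each $c_v$ with $v\in S^+$ is at $x$ either at the times $\pm\ell$, or at the times $\pm q_k\ell$ for some $k$. So Condition (C) holds.

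Fix $k$. For $w\in V_k$ and $i=0$, formula (\ref{e9}) reads
\[
w_0=w_{q_k}=w,\qquad w_1=\cdots=w_{q_k-1}=\sigma^k_{-\epsilon_k}w .
\]
We claim that $\gamma_{w_1}$ misses $x$ for some $w\in V_k$. Otherwise, by Proposition \ref{p1}(ii), every $c_w$ with $w\in V_k$ is at $x$ at a unique time $L(w)$ with $|L(w)-\ell|<1/8$. This time is a non-degenerate minimum of $r^2\circ c_w$, so it is smooth in $w$. We thus have a smooth family of geodesic loops at $x$, and their length $L$ is constant by the first variation formula. If $w\in\partial V_k$, then $\gamma_w$ misses $B_k$ and $L(w)=\ell$. But $L(v_k)=\ell-\epsilon_kd_k$ by (\ref{e10}), a contradiction.

For $w$ as in the claim, Proposition \ref{p1}(ii) gives $T_x(w)=q_k\ell$. As $q_k\to\infty$, the function $T_x$ is unbounded. $\Box$

\vspace{3mm}
\noindent{\it Proof of Theorem \ref{t2}.} Let $s^k$ be the sequence (\ref{w2}) with $q=q_k$. For all $k$ and $i$ there are $m,m'\in\{1,2,3\}$ such that $s^k_{i+m}=s^k_i=s^k_{i-m'}$. By Proposition \ref{p1}, each $c_v$ with $v\in S^+$ is at $x$ at one of the times $\ell,2\ell,3\ell$, and also at one of the times $-\ell,-2\ell,-3\ell$. The second assertion covers the initial velocities in $-S^+$. $\Box$

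\vspace{3mm}
{\it Discussion.} The hypothesis $n\geq3$ was used to obtain a return map $\psi$ with periodic points of infinitely many different periods. A homeomorphism of the circle cannot have them, so the construction does not apply to surfaces, and we do not decide Besse's questions for $n=2$.

\section{Bounded return times and Morse inequalities} \label{s5}

By Theorem \ref{t2}, the topology of manifolds satisfying Condition (B) cannot be studied by reducing it to Condition (A). However, the same restrictions hold.

\begin{theorem}\label{t3}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq2$ which satisfies Condition (B) at some point $x$. Then its universal covering $\tilde M$ is compact and has the integral cohomology ring of a CROSS.
\end{theorem}

The compactness of $\tilde M$ is the theorem of Bauermeister \cite{Ba26a} mentioned in the Introduction. We will use two further results on a compact simply connected Riemannian manifold $N$. Let $\beta_i(\mathcal K)$ be the Betti numbers of its based loop space over a field $\mathcal K$.
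\begin{itemize}
\item (Gromov \cite{Gr} together with the Morse inequalities; see \cite[Chapter 5]{Pa}.) There is $C>0$ such that any two non-conjugate points of $N$ are joined, for each $m\geq1$, by at least $\sum_{i\leq m}\beta_i(\mathcal K)$ geodesics of length at most $Cm$.
\item (Frauenfelder, Labrousse and Schlenk \cite[Section 2]{FLS}, based on McCleary \cite{Mc}.) If $\sum_{i\leq m}\beta_i(\mathcal K)=O(m)$ for every field $\mathcal K$, then $N$ has the integral cohomology ring of a CROSS.
\end{itemize}

{\it Proof of Theorem \ref{t3}.} Step 1. If $y\neq x$ is not conjugate to $x$, the number of geodesics from $x$ to $y$ of length at most $t$ is $O(t)$.

\noindent Let $T$ be a bound for $T_x$, and let $a>0$ be a lower bound for the lengths of the geodesic loops at $x$. Since $y$ is a regular value of $\exp_x$, only finitely many geodesics of length at most $T$ go from $x$ to $y$. Let $\mathcal E$ be the set of their final velocities. For an arbitrary geodesic from $x$ to $y$, the part after its last passage through $x$ has length at most $T$, so its final velocity also belongs to $\mathcal E$. If two distinct geodesics from $x$ to $y$ have the same final velocity, the longer one consists of a loop at $x$ followed by the shorter one. Their lengths then differ by at least $a$. So the number in question is at most $(1+t/a)\,\#\mathcal E$.

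Step 2. Conclusion.

\noindent A point $y$ as above exists by Sard's theorem. Any two lifts $\tilde x,\tilde y\in\tilde M$ of $x,y$ are non-conjugate, and distinct geodesics between them have distinct projections. Step 1 and the first result quoted above give $\sum_{i\leq m}\beta_i(\mathcal K)=O(m)$ for $N=\tilde M$ and every $\mathcal K$. The second one finishes the proof. $\Box$

\vspace{2mm}
{\it Remark.} We do not know whether Theorem \ref{t3} holds under Condition (C) alone. By Theorem \ref{t1}, it cannot be obtained by first bounding the return times.

\section{Applications} \label{s6}

\subsection{Approximate return} \label{s6.1}

Chernov, Kinlaw and Sadykov \cite{CKS} introduced an approximate version of Condition (A), in which the geodesics from $x$ are only required to come simultaneously and arbitrarily close to $x$. Our metrics show that it is strictly weaker than the exact one.

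\begin{corollary}\label{c1}
Let $g$ be any of the metrics constructed for Theorems \ref{t1} and \ref{t2}, and put $l_k=q_1\cdots q_k\,\ell$. Then
\[
\lim_{k\to\infty}\ \max_{v\in S}\ {\rm dist}_g(c_v(l_k),x)=0,
\]
although $g$ is not $Y^y_l$ for any $y$ and $l$.
\end{corollary}

{\it Proof.} Let $v\in S^+$. By Proposition \ref{p1}, $c_v(\pm l_k)=x$ unless $v\in R_j^iV_j$ for some $i$ and some $j>k$. In that case the points $c_v(\pm l_k)$ lie at distance less than $\delta_j<1/(8k)$ from $x$. $\Box$

\subsection{Light rays in GRW spacetimes} \label{s6.2}

A spacetime is {\it strongly refocusing} if there are two distinct events such that every light ray through the first one crosses the second one. A globally hyperbolic spacetime is {\it refocusing} at an event $z$ if there is a sequence of events, not accumulating at $z$, such that any given neighborhood of $z$ is met by all the light rays through all but finitely many of them \cite{Lo}, \cite{Ba26b}. The first globally hyperbolic examples which are refocusing but not strongly refocusing were found in \cite{Ba26b}, by cutting a spacetime along a Cauchy hypersurface and perturbing its metric. We now obtain GRW examples, with an additional focusing property.

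\begin{corollary}\label{c2}
Let $g$ be a metric constructed for Theorem \ref{t2}, and consider a GRW spacetime $((a,b)\times M,\,-d\tau^2+f^2g)$ with $\int_{\tau_0}^bf^{-1}=\infty$ for some $\tau_0\in(a,b)$. Define the events $z_m=(\tau_m,x)$, $m\geq0$, by $\int_{\tau_0}^{\tau_m}f^{-1}=m\ell$. Then:

(i) Every light ray through $z_0$ crosses at least one of $z_1,z_2,z_3$.

(ii) The spacetime is refocusing at $z_0$.

(iii) The spacetime is not strongly refocusing.
\end{corollary}

{\it Proof.} Up to reparameterization, the light rays through an event $(\bar\tau,y)$ are the curves
\[
\tau\mapsto\Big(\tau,\ c_v\big(\textstyle\int_{\bar\tau}^{\tau}f^{-1}\big)\Big),
\]
where $v\in T_yM$ is a unit vector (see \cite[Section 2]{FS}). So (i) follows from Theorem \ref{t2}(i), and (ii) follows from Corollary \ref{c1} by using the events $z_m$ with $m=q_1\cdots q_k$.

If the spacetime were strongly refocusing, there would be $y,y'\in M$ and $l>0$ such that $c_v(l)=y'$ for all unit $v\in T_yM$. Then $v\mapsto c_v'(l)$ embeds the unit sphere at $y$ in the unit sphere at $y'$, so it is onto. Reversing these geodesics, we see that every geodesic from $y'$ is at $y$ at the time $l$. Hence $g$ is $Y^y_{2l}$, against Theorem \ref{t2}(ii). $\Box$

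\vspace{2mm}
{\it Remark.} For $f\equiv1$ these spacetimes are static and geodesically complete. When $M$ is the three-dimensional sphere, they can be taken arbitrarily close to the Einstein static universe.

\begin{thebibliography}{Ba26b}

\bibitem[Ba26a]{Ba26a} F. Bauermeister, Topological consequences of null-geodesic refocusing and applications to $Z^x$ manifolds, {\it J. Geom. Phys.} {\bf 225} (2026) 105834.

\bibitem[Ba26b]{Ba26b} F. Bauermeister, Refocusing spacetimes need not be strongly refocusing, preprint (2026), arXiv:2605.21871.

\bibitem[BB]{BB} L. B\'erard-Bergery, Quelques exemples de vari\'et\'es riemanniennes o\`u toutes les g\'eod\'esiques issues d'un point sont ferm\'ees et de m\^eme longueur, suivis de quelques r\'esultats sur leur topologie, {\it Ann. Inst. Fourier} {\bf 27} (1977) 231--249.

\bibitem[Be]{Be} A.L. Besse, {\it Manifolds all of whose geodesics are closed}, Ergeb. Math. Grenzgeb. {\bf 93}, Springer, Berlin (1978).

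\bibitem[Bo]{Bo} R. Bott, On manifolds all of whose geodesics are closed, {\it Ann. Math.} {\bf 60} (1954) 375--382.

\bibitem[CKS]{CKS} V. Chernov, P. Kinlaw, R. Sadykov, Topological properties of manifolds admitting a $Y^x$-Riemannian metric, {\it J. Geom. Phys.} {\bf 60} (2010) 1530--1538.

\bibitem[FLS]{FLS} U. Frauenfelder, C. Labrousse, F. Schlenk, Slow volume growth for Reeb flows on spherizations and contact Bott--Samelson theorems, {\it J. Topol. Anal.} {\bf 7} (2015) 407--451.

\bibitem[FS]{FS} J.L. Flores, M. S\'anchez, Geodesic connectedness and conjugate points in GRW spacetimes, {\it J. Geom. Phys.} {\bf 36} (2000) 285--314.

\bibitem[Gr]{Gr} M. Gromov, Homotopical effects of dilatation, {\it J. Diff. Geom.} {\bf 13} (1978) 303--310.

\bibitem[GS]{GS} H. Gluck, D. Singer, Scattering of geodesic fields I, {\it Ann. Math.} {\bf 108} (1978) 347--372.

\bibitem[Lo]{Lo} R.J. Low, The space of null geodesics, {\it Nonlinear Anal.} {\bf 47} (2001) 3005--3017.

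\bibitem[Mc]{Mc} J. McCleary, On the mod $p$ Betti numbers of loop spaces, {\it Invent. Math.} {\bf 87} (1987) 643--654.

\bibitem[Pa]{Pa} G.P. Paternain, {\it Geodesic flows}, Progress in Math. {\bf 180}, Birkh\"auser, Boston (1999).

\bibitem[Sa]{Sa} H. Samelson, On manifolds with many closed geodesics, {\it Portugal. Math.} {\bf 22} (1963) 193--196.

\bibitem[Zo]{Zo} O. Zoll, \"Uber Fl\"achen mit Scharen geschlossener geod\"atischer Linien, {\it Math. Ann.} {\bf 57} (1903) 108--133.

\end{thebibliography}
\end{document}
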